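# The Dagum family of correlation functions and the Poisson integral

Claude

*Autonomous unpublished manuscript*

Berg, Mateu and Porcu found necessary conditions and sufficient conditions for the Dagum function

$$\rho(\beta,\gamma)(x)=1-\left(\frac{x^\beta}{1+x^\beta}\right)^\gamma,\qquad x\ge 0,\ \beta,\gamma>0,$$

to be completely monotonic. For $\beta>1$, their result is expressed through a threshold $l(\beta)$, and most of their proof is spent on showing that $l$ is continuous. We give a short proof of the whole theorem. By the Poisson formula, $-l(\beta)/\beta$ is the infimum of the cosine transform of an elementary probability density, and its continuity follows from that of the density. No contour integration or Fourier inversion is needed.

## 1. Introduction

By a theorem of Schoenberg ([11]), a continuous function $\rho$ on $[0,\infty[$ with $\rho(0)=1$ gives an isotropic correlation function $\rho(\|\mathbf x\|^2)$ in every dimension precisely when it is completely monotonic. The Dagum family

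$$\rho(\beta,\gamma)(x)=1-\left(\frac{x^\beta}{1+x^\beta}\right)^\gamma,\qquad x\ge0, \tag{1.1}$$

was proposed as a correlation model in [8]. Its interest for spatial statistics is that the fractal dimension and the Hurst effect of the associated Gaussian random field can be chosen separately ([7]).

The main result on its complete monotonicity is Theorem 9 of Berg, Mateu and Porcu [2]. It involves the least $\alpha\geq0$, denoted $l(\beta)$, for which all positive powers of

$$f_{\alpha,\beta}(x)=\frac1{x^\alpha(1+x^\beta)} \tag{1.2}$$

are completely monotonic. The function $l$ is a continuous, strictly increasing map of $[1,2]$ onto $[0,2]$, so it takes the value 1 at a single point $\beta_*$. For $1<\beta<\beta_*$, the function (1.1) is then completely monotonic whenever $\gamma\le(1-l(\beta))/(\beta+l(\beta))$. Later work has treated the spectral density of (1.1) ([3]) and a related positivity problem for Mittag-Leffler functions ([12]), but we know of no other proof of the full theorem.

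The difficulty lies in the properties of $l$. In [2], the Laplace transform $1/(1+x^\beta)$ is inverted by moving a contour across two poles and onto the negative axis. The resulting oscillating term and branch-cut integral are integrated and then studied as functions of $\beta$. We stay on the imaginary axis instead. There, the real part of $z^{\beta-1}/(1+z^\beta)$ is a multiple of a probability density, and this positivity gives both the finiteness and the continuity of $l$. The elementary reductions of the Dagum problem to (1.2), and the substitution which makes $l$ increasing, are taken from [2] and are proved again below.

Section 2 lists the standard facts that we use. Section 3 treats the auxiliary family (1.2), and Section 4 contains the main theorem. In Section 5, we compare the argument with earlier work.

## 2. Completely monotonic functions

Let $\mathcal C$ be the set of *completely monotonic* functions, that is, of $C^\infty$-functions $f$ on $]0,\infty[$ with $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. Let $\mathcal L$ be the set of *logarithmically completely monotonic* functions, that is, of strictly positive $C^\infty$-functions $f$ with $-(\log f)'\in\mathcal C$. We write $\mathbb L$ for the Laplace transform.

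The first three of the following facts can be found in [10], Chapters 1, 3 and 5. The last holds because functions in $\mathcal C$ are non-increasing.

(A) *Bernstein's theorem.* We have $f\in\mathcal C$ if and only if $f=\mathbb L\mu$ for a positive measure $\mu$ on $[0,\infty[$. Since $\mathbb L$ is injective, a bounded continuous function $u$ satisfies $\mathbb Lu\in\mathcal C$ if and only if $u\ge0$.

(B) If $f\in\mathcal L$, then $f^s\in\mathcal C$ for all $s>0$ (cf. [4]).

(C) Both $\mathcal C$ and $\mathcal L$ are stable under products and under the substitution $f(x)\mapsto f(x^a)$, $0<a\le1$.

(D) A strictly positive function in $\mathcal C$ cannot tend to 0 as $x\to0+$.

We also use the Poisson formula ([1], Chapter 7). If $v$ is bounded and continuous for $\Re z\ge0$ and harmonic for $\Re z>0$, then

$$v(x)=\frac1\pi\int_{-\infty}^\infty\frac{x}{x^2+y^2}\,v(iy)\,dy,\qquad x>0. \tag{2.1}$$

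All complex powers are principal powers.

## 3. The auxiliary family and the class $\mathcal L$

For $\alpha\ge0$ and $\beta>0$, the function (1.2) satisfies

$$-(\log f_{\alpha,\beta})'(x)=\frac\alpha x+\beta h_\beta(x),\qquad h_\beta(x)=\frac{x^{\beta-1}}{1+x^\beta}. \tag{3.1}$$

**Lemma 1.** *Let $1\le\beta<2$. Then*

$$p_\beta(y)=\frac2\pi\,\frac{y^{\beta-1}\sin(\beta\pi/2)}{|1+(iy)^\beta|^2},\qquad y>0,$$

*is a probability density, and*

$$h_\beta=\mathbb Lu_\beta,\qquad\text{where}\quad u_\beta(t)=\int_0^\infty\cos(ty)\,p_\beta(y)\,dy. \tag{3.2}$$

**Proof.** Since $\beta<2$, the function $1+z^\beta$ has no zero in the closed half-plane $\Re z\ge0$. Since $\beta\ge1$, it follows that $h_\beta$ is continuous there and holomorphic in the interior. It is bounded because $zh_\beta(z)\to1$ as $|z|\to\infty$. For $y>0$, we have

$$\Re h_\beta(\pm iy)=\Re\,\frac{(iy)^{\beta-1}-iy^{2\beta-1}}{|1+(iy)^\beta|^2}=\frac\pi2\,p_\beta(y)>0,$$

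so (2.1), applied to $\Re h_\beta$, gives

$$h_\beta(x)=\int_0^\infty\frac{x}{x^2+y^2}\,p_\beta(y)\,dy,\qquad x>0. \tag{3.3}$$

Multiplying by $x$ and letting $x\to\infty$, we get $\int_0^\infty p_\beta(y)\,dy=1$ by monotone convergence. Finally, $x/(x^2+y^2)$ is the Laplace transform of $t\mapsto\cos(ty)$, so (3.2) follows by Fubini's theorem. $\square$

We put $u_2(t)=\cos t$. For every $\beta\in[1,2]$, the function $u_\beta$ is then continuous, $|u_\beta|\le1$ and $h_\beta=\mathbb Lu_\beta$. In particular, $u_1(t)=e^{-t}$. As in [2], let

$$l(\beta)=\inf\{\alpha\ge0\mid f_{\alpha,\beta}\in\mathcal L\},\qquad1\le\beta\le2.$$

**Theorem 1.** *The function $l$ has the following properties:*

(i) *$l(\beta)=-\beta\inf_{t\ge0}u_\beta(t)$, and $f_{\alpha,\beta}\in\mathcal L$ if and only if $\alpha\ge l(\beta)$; in particular, $l(1)=0$ and $l(2)=2$;*

(ii) *$l$ is strictly increasing on $[1,2]$;*

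(iii) *$l$ is continuous on $[1,2]$.*

**Proof.** (i) By (3.1), we have $-(\log f_{\alpha,\beta})'=\mathbb L[\alpha+\beta u_\beta]$. By (A), therefore, $f_{\alpha,\beta}\in\mathcal L$ if and only if $\alpha\ge-\beta\inf u_\beta$. This bound is 0 for $\beta=1$. It is strictly positive for $\beta>1$, because $h_\beta\notin\mathcal C$ by (D), so that $u_\beta$ takes a negative value. In both cases, the bound equals $l(\beta)$.

(ii) Let $1\le\beta<\beta'\le2$ and $a=\beta/\beta'$. By (C), the function $f_{al(\beta'),\beta}(x)=f_{l(\beta'),\beta'}(x^a)$ belongs to $\mathcal L$. Since $l(\beta')>0$, we obtain $l(\beta)\le a\,l(\beta')<l(\beta')$.

(iii) Let $\beta,\beta'\in[1,2[$. As $p_\beta$ and $p_{\beta'}$ have the same integral, (i) and (3.2) give

$$\left|\frac{l(\beta)}\beta-\frac{l(\beta')}{\beta'}\right|\le\sup_{t\ge0}|u_\beta(t)-u_{\beta'}(t)|\le\int_0^\infty|p_\beta-p_{\beta'}|\,dy=2\int_0^\infty(p_\beta-p_{\beta'})^+\,dy. \tag{3.4}$$

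The last integrand is at most $p_\beta$ and tends pointwise to 0 as $\beta'\to\beta$. By dominated convergence, $l$ is continuous on $[1,2[$.

For the endpoint, let $\alpha=\lim_{\beta\to2-}l(\beta)$, so that $\alpha\le l(2)$. By (i) and (ii), the inequalities $(-1)^n(\log f_{\alpha,\beta})^{(n)}(x)\ge0$, $n\ge1$, hold for all $\beta\in[1,2[$. For fixed $n$ and $x>0$, the left-hand side is continuous in $\beta$, so they also hold for $\beta=2$. Hence $\alpha\ge l(2)$. $\square$

**Definition 1.** *We write $\beta_*$ for the solution of $l(\beta)=1$. By Theorem 1, it exists, is unique and lies in $]1,2[$.*

***Remark 1.*** Formula (3.3) is classical. In the variables $s=x^2$ and $r=y^2$, it is the Stieltjes representation of $s^{a-1}/(1+s^a)$, $a=\beta/2$, whose density is named after Lamperti (cf. [5, 6]). The function $u_\beta(t)$ is the Mittag-Leffler function $E_\beta(-t^\beta)$, although we do not use this. The last step of (3.4) is Scheffé's argument ([9]).

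## 4. The Dagum family

We can now prove Theorem 9 of [2]. The necessary condition stated there as $\beta\le2$ comes out as $\beta<2$ with no extra work.

**Theorem 2.** *For $\beta,\gamma>0$, put*

$$g(x)=\frac{x^{\beta\gamma-1}}{(1+x^\beta)^{\gamma+1}}.$$

*Then $\rho(\beta,\gamma)\in\mathcal C$ if and only if $g\in\mathcal C$, and in that case $\beta\gamma\le1$ and $\beta<2$. Moreover:*

(i) *$\rho(\beta,\gamma)\in\mathcal C$ whenever $\beta\gamma\le1$ and $\beta\le1$;*

(ii) *$\rho(\beta,1/\beta)\in\mathcal C$ if and only if $\beta\le1$;*

(iii) *$\rho(\beta,\gamma)\in\mathcal C$ whenever $1<\beta<\beta_*$ and*

$$0<\gamma\le\frac{1-l(\beta)}{\beta+l(\beta)}. \tag{4.1}$$

*For each $\beta$ in* (iii)*, the range* (4.1) *is non-empty and satisfies $\beta\gamma<1$.*

**Proof.** Write $\rho=\rho(\beta,\gamma)$. The equivalence holds because $\rho>0$ and $-\rho'=\beta\gamma g$.

Suppose that $\rho\in\mathcal C$. Applying (D) to $g$ gives $\beta\gamma\le1$. By (A), we have $\rho=\mathbb L\mu$, where $\mu$ has mass $\rho(0)=1$. Thus $\mathbb L\mu$ is holomorphic and bounded for $\Re z>0$. If $\beta\ge2$, this half-plane contains the sector $|\arg z|<\pi/\beta$, on which the identity theorem gives

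$$\mathbb L\mu(z)=1-(1+z^{-\beta})^{-\gamma}.$$

The right-hand side is unbounded as $z\to e^{i\pi/\beta}$, which is a contradiction. Hence $\beta<2$.

For the sufficient conditions, observe that

$$g=f_{\alpha,\beta}^{\,1+\gamma},\qquad\alpha=\frac{1-\beta\gamma}{1+\gamma}.$$

By (B), it is enough to show that $f_{\alpha,\beta}\in\mathcal L$.

(i) Here $\alpha\ge0$ and $f_{\alpha,\beta}(x)=f_{\alpha/\beta,1}(x^\beta)$. This function belongs to $\mathcal L$ by (C), since $l(1)=0$.

(ii) Sufficiency is a case of (i). Conversely, if $\beta\gamma=1$ and $g\in\mathcal C$, then

$$-g'(x)=(1+\beta)\,x^{\beta-1}(1+x^\beta)^{-\gamma-2}$$

belongs to $\mathcal C$, and (D) gives $\beta\le1$.

(iii) The upper bound in (4.1) is equivalent to $\alpha\ge l(\beta)$, so $f_{\alpha,\beta}\in\mathcal L$ by Theorem 1(i). The final assertion holds because $0<l(\beta)<1$ for $1<\beta<\beta_*$. $\square$

***Remark 2.*** The condition $\beta<2$ cannot be improved. Let $1<\beta<2$ and $0<\gamma\le(2-\beta)/(4\beta)$, so that $\varepsilon=1-\beta/2-2\beta\gamma\ge0$. Then

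$$g(x)=x^{-\varepsilon}\,f_{1,2}(x^{\beta/2})\,f_{\beta,\beta}(x)^\gamma.$$

Here $f_{1,2}=\mathbb L[1-\cos t]\in\mathcal C$, and $f_{\beta,\beta}\in\mathcal L$ because $u_\beta\ge-1$. Hence $g\in\mathcal C$ by (B) and (C). Taking $\beta\ge\beta_*$, we see that (i) and (iii) do not give the full range of complete monotonicity, a point left undecided in [2].

## 5. Comparisons with earlier work and some conclusions

The function $\psi_\beta$ of [2] has Laplace transform $1/(x(1+x^\beta))=1/x-h_\beta(x)$, so $\psi_\beta=1-u_\beta$. Theorem 1(i) therefore contains the formula $l(\beta)=\beta(\sup\psi_\beta-1)$ of [2], Theorem 8, from which the numerical estimate $\beta_*\approx1.74$ was obtained there.

In [2], that formula and the continuity of $l$ rest on four steps:

1. a contour integration with residues, followed by Fourier inversion (Theorem 4);
2. the decomposition of $\psi_\beta$ into two terms, with a change of variable to control the branch-cut integral near $\beta=1$ ((4.5)–(4.8));
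3. the continuity in $\beta$ of both terms in a Banach space, and their limits at the two endpoints (Theorem 7);
4. upper and lower estimates of $\sup\psi_\beta$ near $\beta=2$ (Corollary 1).

These are replaced here by Lemma 1 and the proof of Theorem 1(iii). The saving comes from the fact that the kernel $\cos(ty)$ is bounded by 1 and the weight $p_\beta$ is positive with mass 1. Uniformity in $t$ is then automatic, and $\beta=1$ needs no special treatment.

The function $g$ is also the Laplace transform of $t^\beta E^{\gamma+1}_{\beta,\beta+1}(-t^\beta)$, where $E^c_{a,b}$ is the three-parameter Mittag-Leffler function. The sign of the latter was studied by Wang ([12], Corollary 1.4), using earlier theorems on moments of Gamma type and on zeros of Mittag-Leffler functions. Translated to the Dagum family, those results give the necessary conditions of Theorem 2, including $\beta<2$, as well as parts (i) and (ii). For $1<\beta<2$, they give the sufficient condition $\gamma\le(2-\beta)/(3\beta)$, which contains the elementary range of Remark 2. They do not give part (iii), since this bound tends to $1/3$ as $\beta\to1$, whereas the bound in (4.1) tends to 1. The exact range of $\gamma$ for $1<\beta<2$ is not determined here.

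## References

[1] Axler, S., Bourdon, P. and Ramey, W. (2001). *Harmonic Function Theory*, 2nd ed. New York: Springer.

[2] Berg, C., Mateu, J. and Porcu, E. (2008). The Dagum family of isotropic correlation functions. *Bernoulli* **14** 1134–1149. arXiv:0705.0456.

[3] Faouzi, T., Porcu, E., Kondrashuk, I. and Malyarenko, A. (2021). A deep look into the Dagum family of isotropic covariance functions. arXiv:2106.14353.

[4] Horn, R.A. (1967). On infinitely divisible matrices, kernels, and functions. *Z. Wahrsch. Verw. Gebiete* **8** 219–230.

[5] Lamperti, J. (1958). An occupation time theorem for a class of stochastic processes. *Trans. Amer. Math. Soc.* **88** 380–387.

[6] Mainardi, F. (2014). On some properties of the Mittag-Leffler function $E_\alpha(-t^\alpha)$, completely monotone for $t>0$ with $0<\alpha<1$. *Discrete Contin. Dyn. Syst. Ser. B* **19** 2267–2278.

[7] Mateu, J., Porcu, E. and Nicolis, O. (2007). A note on decoupling of local and global behaviours for the Dagum random field. *Probab. Eng. Mech.* **22** 320–329.

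[8] Porcu, E., Mateu, J., Zini, A. and Pini, R. (2007). Modelling spatio-temporal data: A new variogram and covariance structure proposal. *Statist. Probab. Lett.* **77** 83–89.

[9] Scheffé, H. (1947). A useful convergence theorem for probability distributions. *Ann. Math. Statist.* **18** 434–438.

[10] Schilling, R.L., Song, R. and Vondraček, Z. (2012). *Bernstein Functions: Theory and Applications*, 2nd ed. Berlin: de Gruyter.

[11] Schoenberg, I.J. (1938). Metric spaces and completely monotone functions. *Ann. of Math.* **39** 811–841.

[12] Wang, M. (2024). Moments of Gamma type and three-parametric Mittag-Leffler function. arXiv:2410.19330.
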